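\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\pr}{\operatorname{pr}}

\title[Two-cell complexes and the iterated diagonal]{The topological complexity of two-cell complexes from the iterated diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Grant and Vandembroucq decided when a two-cell complex in the metastable range has topological complexity at most three, in terms of the join square of the Hopf invariant of its attaching map. We give a short proof of their theorem, in which fibred joins and topological shuffle maps are replaced by the Cartesian square of one approximation to the diagonal. The method also gives their condition for the topological complexity to be at least three, and their counterexample to the analogue of Ganea's conjecture.
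\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(X)$ of a space $X$ is the smallest $n$ for which $X\times X$ is a union of $n+1$ open sets, each carrying a section of the end-point fibration $X^I\to X\times X$. Farber \cite{Far} introduced it to measure the difficulty of motion planning. Like the Lusternik--Schnirelmann category, it is an instance of Schwarz's sectional category \cite{Schwarz}. When cup products are too coarse to determine the category of a space, one turns to the Hopf invariants of Berstein and Hilton \cite{BH}, as Iwase \cite{Iwase} did in disproving Ganea's conjecture. Gonz\'alez, Grant and Vandembroucq \cite{GGV} carried this technique over to sectional category. Our purpose is to give short proofs of the three theorems announced in the introduction to their paper.

The main one concerns a two-cell complex $X=S^p\cup_\alpha e^{q+1}$ in the metastable range $2p-1<q\le 3p-3$. Here the Hopf invariant of $\alpha$ amounts to a single class $H_0(\alpha)\in\pi_q(S^{2p-1})$. The join of maps is denoted by $\circledast$.

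\begin{thm}[Theorem \ref{le3}; {\cite[Theorem 1.1]{GGV}}]\label{A}
Suppose that $2p-1<q\le 3p-3$. The complex $X=S^p\cup_\alpha e^{q+1}$ satisfies $\TC(X)\le3$ if and only if
\[
(4+2(-1)^p)\,H_0(\alpha)\circledast H_0(\alpha)=0\quad\text{in }\pi_{2q+1}(S^{4p-1}).
\]
\end{thm}

\begin{thm}[Theorem \ref{ge3}; {\cite[Theorem 1.2]{GGV}}]\label{B}
In the same range, if $(2+(-1)^p)H_0(\alpha)\ne0$ then $\TC(X)\ge3$.
\end{thm}

The standing assumption $H_0(\alpha)\neq0$ of \cite{GGV} will not be needed. The third theorem concerns the question of Jessup, Murillo and Parent \cite{JMP} whether $\TC(X\times S^k)$ always equals $\TC(X)+\TC(S^k)$. Since $\TC(S^k)=2$ for even $k\geq 2$, it gives a negative answer.

\begin{thm}[Theorem \ref{ganea}; {\cite[Theorem 1.5]{GGV}}]\label{C}
The wedge $X$ of two copies of $\R P^6/\R P^2$ has $\TC(X)=4$, while $\TC(X\times S^k)=5$ for every even $k\ge2$.
\end{thm}

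The proofs in \cite{GGV} are set in fibred joins. They use a theory of Hopf sets and a formula for the Hopf invariant of a product of fibrations \cite[Theorem 4.12]{GGV}. That formula requires topological shuffle maps, which are glued together over triangulations of products of simplices, and whose effect on the homology of joins of loop spaces must then be computed \cite[Section 7]{GGV}. The later treatments of metastable two-cell complexes in \cite{GGV2,GCV3} build on these results.

We use none of this, and we do not reprove the general product formula. The idea for Theorem \ref{A} is as follows. One has $\TC(X)\le3$ exactly when the Cartesian square of the diagonal $X\to X^4$ deforms into the set $T_4$ of pairs of quadruples which agree in some position. We deform the diagonal to a map $d$ having at most two coordinates away from the base point, and at most one outside a disc $D$ in the top cell. Since $2+1<4$, the map $d\times d$ already lies in $T_4$ outside $D\times D$. On $D$ the map $d$ factors through the cone on $H_0(\alpha)$. The remaining obstruction is therefore an integer multiple of $H_0(\alpha)\circledast H_0(\alpha)$, and the integer is found by expanding the cup product $(x_1-y_1)\cdots(x_4-y_4)$.

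Several of the ingredients are known. The description of sectional category by fat wedges is due to Fass\`o Velenik \cite{Fasso}; see also Garc\'ia Calcines and Vandembroucq \cite{GCV1}. Reading Hopf invariants off the diagonal is the original point of view of \cite{BH}. That the obstruction for a product is a join goes back to Iwase \cite{Iwase}; see also \cite{Harper}. Our lower bounds come from collapsing the fat wedge, which is the weak category argument of \cite{BH}. It was applied to topological complexity in \cite{GCV1}, and in a stable form in \cite{GCV3}. The stable difference of projections used below plays the role of the map $(a,b)\mapsto ab^{-1}$ applied to $S^3\cup e^7\subset Sp(2)$ in \cite{GCV2}. What we add is the direct evaluation of the obstruction from $d\times d$, before anything is collapsed. This gives both implications of Theorem \ref{A} throughout the metastable range.

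Section \ref{prelim} lists the classical facts that we use. Section \ref{hopf} constructs $d$ and studies the fat wedge. Theorems \ref{A} and \ref{B} are deduced in Section \ref{twocell}. Section \ref{secganea}, which depends only on Section \ref{prelim}, contains the proof of Theorem \ref{C}.

\section{Preliminaries}\label{prelim}

Spaces are compactly generated, and coefficients are integral unless indicated. We write $\{-,-\}$ for stable homotopy classes. A map \emph{compresses} into a subspace if it is homotopic to a map with values in that subspace. Relative homotopy groups occur only for pairs of simply connected spaces, so their base points can be ignored. The cone on a map $\theta\colon S^a\to S^b$ is $C\theta\colon D^{a+1}\to D^{b+1}$. The join $\theta\circledast\theta'$ is the restriction of $C\theta\times C\theta'$ to the boundary spheres, so that
\[
C\theta\times C\theta'=C(\theta\circledast\theta').
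\]
The \emph{core} of a cell is the image under its characteristic map of the closed disc of half the radius.

\begin{rems}\label{facts}
Besides the Hurewicz and K\"unneth theorems, we need the following.
\begin{itemize}
\item[(a)] (Freudenthal) If $a\le 2b-2$, then every element of $\pi_a(S^b)$ is a suspension, and $\pi_a(S^b)\to\{S^a,S^b\}$ is an isomorphism. Precomposition with a suspension is additive.

\item[(b)] (Hilton \cite{Hilton}) Let $p\ge2$ and $q\le3p-3$, and let $\iota_1,\dots,\iota_n$ be the inclusions of the summands of a wedge of $p$-spheres. Every element of $\pi_q$ of the wedge has a unique expression
\[
\sum_i\iota_i\circ a_i+\sum_{i<j}[\iota_i,\iota_j]\circ b_{ij},
\qquad a_i\in\pi_q(S^p),\quad b_{ij}\in\pi_q(S^{2p-1}).
\]

\item[(c)] In this range the Hopf invariant $h=H_0(\alpha)$ of $\alpha\in\pi_q(S^p)$ is defined by
\begin{equation}\label{defh}
(\iota_1+\iota_2)\circ\alpha=\iota_1\circ\alpha+\iota_2\circ\alpha+[\iota_1,\iota_2]\circ h .
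\end{equation}
Up to an irrelevant sign this is the invariant used in \cite{GGV}, because the bottom cell of the homotopy fibre $\Omega S^p\circledast\Omega S^p$ of $S^p\vee S^p\to S^p\times S^p$ maps to the wedge by $[\iota_1,\iota_2]$. See \cite{BH} and the beginning of \cite[Section 3]{GGV2}.

\item[(d)] Let $X$ be an $(s-1)$-connected finite complex, $s\ge2$. As $X$ is an ANR, the inclusion of the diagonal $\Delta\subset X\times X$ is a cofibration. The pair $(X\times X,\Delta)$ is $(s-1)$-connected, so it is homotopy equivalent to a CW pair $(B,A)$ with no relative cells of dimension less than $s$. The difference $\pr_{1*}-\pr_{2*}$ induces an isomorphism $H_s(X\times X,\Delta)\cong H_s(X)$.
\end{itemize}
\end{rems}

Let $\delta\colon X\to X^n$ be the diagonal map, and put $(P_n,T_n)=(X\times X,\Delta)^n$. After reordering the factors,
\[
P_n=X^n\times X^n,\qquad T_n=\{(\mathbf a,\mathbf b)\in P_n\mid a_i=b_i\text{ for some }i\}.
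\]
We call $T_n$ the \emph{fat wedge}. For completeness we include a proof of the next lemma, which comes from \cite{Fasso,GCV1}.

\begin{lem}\label{whitehead}
A connected finite complex $X$ satisfies $\TC(X)<n$ if and only if $\delta\times\delta\colon X\times X\to P_n$ compresses into $T_n$.
\end{lem}

\begin{proof}
A section over $U\subset X\times X$ is a homotopy between the two projections $U\to X$. It exists exactly when the inclusion of $U$ compresses into $\Delta$.

Suppose that $U_1,\dots,U_n$ is an open cover with compressing homotopies $G_i$. Choose functions $\lambda_i\colon X\times X\to[0,1]$ supported in $U_i$, at least one of which equals $1$ at each point. The maps $w\mapsto G_i(w,t\lambda_i(w))$, extended by the identity outside $U_i$, are the components of a compression of $\delta\times\delta$ into $T_n$.

Conversely, let $(f_1,\dots,f_n)$ map $X\times X$ into $T_n$, with each $f_i$ homotopic to the identity. Since $X$ is an ANR, the two projections are homotopic on an open neighbourhood $U$ of $\Delta$. The sets $f_i^{-1}(U)$ form the required cover.
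\end{proof}

\section{Hopf invariants and the fat wedge}\label{hopf}

In this section and the next, $X=S^p\cup_\alpha e^{q+1}$ with $2p-1<q\le3p-3$, so that $p\ge3$. We write $h=H_0(\alpha)$ and $\varepsilon=(-1)^p$, and take $n\ge3$. Remark \ref{facts}(a) applies to $h$ and to $h\circledast h$.

\subsection{The diagonal}

The \emph{weight} of a point of $X^n$ is the number of its coordinates which differ from the base point. If two weights add up to less than $n$, then the two points have the base point in a common position. Thus
\begin{equation}\label{pigeon}
\operatorname{weight}(\mathbf a)+\operatorname{weight}(\mathbf b)<n
\quad\Longrightarrow\quad(\mathbf a,\mathbf b)\in T_n .
\end{equation}

The points of weight at most $j$ in $(S^p)^n$ form its $jp$-skeleton $N_j$. We orient each cell as a product of $p$-cells, taken in increasing order of position. For $j=1,2$ choose a map
\[
\gamma_j\colon(D^{jp},S^{jp-1})\to(N_j,N_{j-1})
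\]
representing the sum of the characteristic maps of all the $jp$-cells. Then $\gamma_1=\sum_i\iota_i$ and $\partial\gamma_2=\sum_{i<j}[\iota_i,\iota_j]$. Let $D$ be the core of the top cell of $X$.

\begin{lem}\label{diagonal}
The diagonal $\delta\colon X\to X^n$ is homotopic to a map $d$ which equals $\gamma_2\circ Ch$ on $D$, and whose values outside the interior of $D$ have weight at most $1$. In particular, all values of $d$ have weight at most $2$.
\end{lem}

\begin{proof}
In $\pi_q(N_1)$ we have
\begin{equation}\label{expand}
\Big(\sum_i\iota_i\Big)\circ\alpha
=\sum_i\iota_i\circ\alpha+\sum_{i<j}[\iota_i,\iota_j]\circ h
=\sum_i\iota_i\circ\alpha+(\partial\gamma_2)\circ h .
\end{equation}
For the first equality, find the coefficients in Remark \ref{facts}(b) by projecting onto each pair of spheres and using \eqref{defh}. The second holds because $h$ is a suspension.

Let $V=X\vee\dots\vee X\subset X^n$ be the set of points of weight at most $1$. The restriction of $\delta$ to $S^p$ is homotopic to $\sum_i\iota_i$. Extending this homotopy gives a map $(X,S^p)\to(X^n,V)$, whose top cell defines a class $\omega\in\pi_{q+1}(X^n,V)$. Since $\alpha$ is null-homotopic in $X$, equation \eqref{expand} gives $\partial\omega=(\partial\gamma_2)\circ h$ in $\pi_q(V)$. This boundary homomorphism is injective, because $\pi_{q+1}(V)\to\pi_{q+1}(X^n)$ is onto. Hence $\omega$ is represented by $\gamma_2\circ Ch$. Carry out the corresponding homotopy of pairs on $D$, and use the collar around $D$ for the track of the boundary sphere, which stays in $V$.
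\end{proof}

\subsection{The bottom cell}

Let $x,y\in H^p(X\times X)$ be the two pullbacks of a generator of $H^p(X)$. The group $H^p(X\times X,\Delta)\cong\Z$ injects into $H^p(X\times X)$, and has a generator $z$ with image $x-y$. In the model $(B,A)^n$ supplied by Remark \ref{facts}(d), the fat wedge contains the $(np-1)$-skeleton. So $T_n$ is simply connected and $(P_n,T_n)$ is $(np-1)$-connected. By the Hurewicz and K\"unneth theorems, evaluation of $z\times\dots\times z$ is an isomorphism
\[
\deg\colon\pi_{np}(P_n,T_n)\longrightarrow\Z .
\]
Fix a map $g\colon(D^{np},S^{np-1})\to(P_n,T_n)$ of degree $1$. If $\gamma\in\pi_{np}(P_n,T_n)$ and $\theta\in\pi_{m-1}(S^{np-1})$ is a suspension, then
\begin{equation}\label{multiple}
\gamma\circ C\theta=g\circ C\big((\deg\gamma)\,\theta\big)\quad\text{in }\pi_m(P_n,T_n).
\end{equation}

\begin{lem}\label{degree}
Let $j\in\{1,2\}$ and $n=j+2$. Then $\gamma_2\times\gamma_j$ defines an element of $\pi_{np}(P_n,T_n)$. Its degree is $\pm(2+\varepsilon)$ if $j=1$, and $\pm(4+2\varepsilon)$ if $j=2$.
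\end{lem}

\begin{proof}
The boundary sphere maps into $N_1\times N_j\cup N_2\times N_{j-1}$, which lies in $T_n$ by \eqref{pigeon}. The sum of the $jp$-cells of $(S^p)^n$ is an absolute cycle $c_j$, so the Hurewicz image of $\gamma_2\times\gamma_j$ comes from $c_2\times c_j\in H_{np}(P_n)$. Therefore
\[
\deg(\gamma_2\times\gamma_j)=\big\langle(x_1-y_1)\cdots(x_n-y_n),\;c_2\times c_j\big\rangle ,
\]
where $x_i,y_i$ are the classes $x,y$ on the $i$-th copy of $X\times X$. Only monomials with two $x$'s and $j$ $y$'s contribute. Up to a common sign, each contributes $\varepsilon^\ell$, where $\ell$ is the number of adjacent transpositions needed to move its $x$'s to the left of its $y$'s. The words $xxy$, $xyx$, $yxx$ have $\ell=0,1,2$, which gives $2+\varepsilon$. The words
\[
xxyy,\quad xyxy,\quad xyyx,\quad yxxy,\quad yxyx,\quad yyxx
\]
have $\ell=0,1,2,2,3,4$, which gives $4+2\varepsilon$.
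\end{proof}

\begin{prop}\label{criterion}
Let $Z=K\cup e^m$ be a connected finite complex with
\[
\dim K\le np-2\qquad\text{and}\qquad m\le(n-1)p+q-1 ,
\]
and let $E$ be the core of $e^m$. Suppose that $f\colon Z\to P_n$ takes values in $T_n$ outside the interior of $E$, and that $f|_E$ represents $g\circ C\theta\in\pi_m(P_n,T_n)$ for some $\theta\in\pi_{m-1}(S^{np-1})$. Then $f$ compresses into $T_n$ if and only if $\theta=0$.
\end{prop}

\begin{proof}
If $\theta=0$, then $f|_E$ compresses into $T_n$ relative to $\partial E$, so $f$ compresses.

For the converse, note that the stable map $\pr_1-\pr_2\colon X\times X\to X$ vanishes on $\Delta$. It therefore factors through a stable map $u\colon(X\times X)/\Delta\to X$, which pulls the generator of $H^p(X)$ back to $z$. The quotient $P_n/T_n$ is the $n$-fold smash power of $(X\times X)/\Delta$, so we may form the stable composite
\begin{equation}\label{stable}
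Z\xrightarrow{\ f\ }P_n\longrightarrow P_n/T_n\xrightarrow{\ u^{\wedge n}\ }X^{\wedge n}.
\end{equation}
Since $\deg g=1$, the Hurewicz theorem shows that $u^{\wedge n}$ carries $g$ to the inclusion $i\colon S^{np}\to X^{\wedge n}$ of the bottom cell, up to sign. Hence \eqref{stable} is, up to sign,
\[
Z\longrightarrow Z/K=S^m\xrightarrow{\ \Sigma\theta\ }S^{np}\xrightarrow{\ i\ }X^{\wedge n}.
\]

Suppose that $f$ compresses into $T_n$, so that this composite vanishes. We have $\{\Sigma K,X^{\wedge n}\}=0$, because $\dim\Sigma K<np$. By the Puppe sequence, $i\circ\Sigma\theta$ is stably trivial. The cells of $X^{\wedge n}$ outside $S^{np}$ have dimension at least $(n-1)p+q+1\ge m+2$, so $\Sigma\theta$ is stably trivial. Finally, $m-1\le(n+2)p-5\le2(np-1)-2$, and Remark \ref{facts}(a) gives $\theta=0$.
\end{proof}

\section{Application: Two-cell complexes in the metastable range}\label{twocell}

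\begin{thm}\label{le3}
Let $X=S^p\cup_\alpha e^{q+1}$ with $2p-1<q\le3p-3$, and let $h=H_0(\alpha)$. Then $\TC(X)\le3$ if and only if $(4+2(-1)^p)\,h\circledast h=0$.
\end{thm}

\begin{proof}
Take $n=4$. By Lemmas \ref{whitehead} and \ref{diagonal}, we have $\TC(X)\le3$ if and only if $d\times d$ compresses into $T_4$. Outside the interior of $D\times D$, one factor of $d\times d$ has weight at most $1$ and the other has weight at most $2$. So there the map lies in $T_4$, by \eqref{pigeon}. On $D\times D$ it equals $(\gamma_2\times\gamma_2)\circ C(h\circledast h)$. By Lemma \ref{degree} and \eqref{multiple}, this represents $g\circ C\theta$ with
\[
\theta=\pm(4+2\varepsilon)\,h\circledast h .
\]
Now apply Proposition \ref{criterion} to $Z=X\times X$ and $K=X\times S^p\cup S^p\times X$. Its two hypotheses read $p+q+1\le4p-2$ and $2q+2\le3p+q-1$, and each is equivalent to $q\le3p-3$.
\end{proof}

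\begin{thm}\label{ge3}
With $X$ and $h$ as in Theorem \ref{le3}, if $(2+(-1)^p)h\ne0$ then $\TC(X)\ge3$.
\end{thm}

\begin{proof}
Take $n=3$ and $Z=X\times S^p$. The restriction $\delta|_{S^p}$ is homotopic to the map $d'$ which is $\gamma_1$ on the core $D'$ of the $p$-cell and is the base point elsewhere. By \eqref{pigeon}, the map $d\times d'$ lies in $T_3$ outside the interior of $D\times D'$. On $D\times D'$ it equals $(\gamma_2\times\gamma_1)\circ C(h\circledast\mathrm{id}_{S^{p-1}})$. By Lemma \ref{degree} and \eqref{multiple}, this represents $g\circ C\theta$ with $\theta=\pm(2+\varepsilon)\Sigma^ph$, and $\theta\neq0$ by Remark \ref{facts}(a).

Proposition \ref{criterion} applies with $K=X\times\ast\,\cup\,S^p\times S^p$, since $\dim K=q+1\le3p-2$ and $p+q+1\le2p+q-1$. Thus $\delta\times\delta$ does not compress into $T_3$ even over $X\times S^p$, and Lemma \ref{whitehead} gives $\TC(X)\ge3$.
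\end{proof}

\begin{rem}
In \cite[Section 5]{GGV} these results are also expressed by saying that certain Hopf sets are singletons. Our proofs give that form too. The $n$-fold fibred join of the end-point fibration is the homotopy pullback of $T_n\subset P_n$ along $\delta\times\delta$ \cite[Section 1]{GCV1}. A section over $K$ thus corresponds to a compression over $K$, and its Hopf invariant to the resulting class of the top cell in $\pi_m(P_n,T_n)$. The compression is unique up to homotopy, since $\dim K\le np-2$ and the pair is $(np-1)$-connected. So the Hopf set consists of the class $g\circ C\theta$ found above, and the proof of Proposition \ref{criterion} shows that $\theta\mapsto g\circ C\theta$ is injective. The top cell of $S^p\times X$ is handled by symmetry.
\end{rem}

\section{Application: The counterexample to Ganea's condition}\label{secganea}

Here too we multiply two approximations to diagonals, and cellular ones suffice.

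\begin{thm}\label{ganea}
If $X$ is the wedge of two copies of $\R P^6/\R P^2$ and $k\ge2$ is even, then $\TC(X)=4$ and $\TC(X\times S^k)=5$.
\end{thm}

\begin{proof}
Over a field, a non-zero product of $n$ cohomology classes vanishing on the diagonal forces $\TC\ge n$ \cite[Theorem 7]{Far}. Let $v,w\in H^3(X;\Z/2)$ be the generators belonging to the two summands. Comparison with $\R P^6$ shows that $v^2,w^2$ form a basis of $H^6(X;\Z/2)$. Hence
\[
(v\times1+1\times v)^2(w\times1+1\times w)^2=v^2\times w^2+w^2\times v^2\ne0 ,
\]
and $\TC(X)\ge4$. The cross product with the non-zero class of $H^k(S^k\times S^k;\Z/2)$ vanishing on the diagonal shows that $\TC(X\times S^k)\ge5$.

For the upper bounds, let $(B,A)$ and $(B',A')$ be the pairs of Remark \ref{facts}(d) for $X$ and $S^k$, with $s=3$ and $s=k$ respectively. Let $F_j\subset B^6$ consist of the points with at most $j$ coordinates outside $A$, and define $F'_j\subset(B')^6$ in the same way. Then $F_j$ contains the $(3j+2)$-skeleton and $F'_j$ contains the $(kj+k-1)$-skeleton. Writing $K$ for the $11$-skeleton of $X\times X$, cellular approximation of the sixfold diagonals gives maps
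\[
\varphi\colon(X\times X,K)\to(F_4,F_3),\qquad
\varphi'\colon(S^k\times S^k,S^k\vee S^k)\to(F'_2,F'_1).
\]
Omitting one coordinate of $\varphi$ proves $\TC(X)\le4$, by Lemma \ref{whitehead}.

The sixfold fat wedge for $X\times S^k$ is modelled by
\[
T=\{(\mathbf b,\mathbf b')\in B^6\times(B')^6\mid(b_i,b'_i)\in A\times A'\text{ for some }i\},
\]
which contains $F_i\times F'_j$ whenever $i+j\le5$. So $\varphi\times\varphi'$ maps all but the top cells into $T$. On each top cell it has the form $\xi\times\xi'$, with $\xi\in\pi_{12}(F_4,F_3)$ and $\xi'\in\pi_{2k}(F'_2,F'_1)$. It remains to show that these products vanish in $\pi_{12+2k}(B^6\times(B')^6,T)$.

The quotient $F_j/F_{j-1}$ is a wedge of copies of $(B/A)^{\wedge j}\wedge(A^{6-j})_+$, one for each set of $j$ positions, and similarly for $F'_j/F'_{j-1}$. By the Hurewicz and K\"unneth theorems, the projections onto these sets of positions induce isomorphisms
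\[
\pi_{12}(F_4,F_3)\cong\bigoplus H_3(B,A)^{\otimes4},\qquad
\pi_{2k}(F'_2,F'_1)\cong\bigoplus H_k(B',A')^{\otimes2}\cong\Z^{15}.
\]
Since $H_3(B,A)\cong H_3(X)\cong(\Z/2)^2$, we have $2\xi=0$. The projection of $\varphi'$ onto any two positions is homotopic to the twofold diagonal. So, with $x,y\in H^k(S^k\times S^k)$ the standard generators, every component of $\xi'$ is
\[
\pm\big\langle(x-y)^2,[S^k\times S^k]\big\rangle=\pm2,
\]
as $k$ is even. Write $\xi'=2\eta$. A map of degree $2$ on either factor of a product of discs has degree $2$ on the product, and therefore
\[
\xi\times\xi'=2(\xi\times\eta)=(2\xi)\times\eta=0 .
\]
Thus $\varphi\times\varphi'$ compresses into $T$, and $\TC(X\times S^k)\le5$.
\end{proof}

\end{document}
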